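\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short $L^1$ counterexample for $F_2$]{A short proof that the $L^1$ pointwise ergodic theorem fails for the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A_n$ be the average over the sphere of radius $n$ in a probability-preserving action of the free group $F_2$. Tao showed that there are an action and an integrable function $f$ for which $\sup_n \A_{2n} f = \infty$ almost everywhere. We give a short and explicit proof, which uses no induction and no ergodic theorem. The example is built from circle extensions of a finite ball in $F_2$, with Cauchy distributed rotations on the boundary of the ball, and its divergence comes from that of the harmonic series. The same argument shows that $f$ can be taken in $L\varphi(L)$ whenever $\varphi(t) = o(\log\log t)$.
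\end{abstract}

\maketitle

\section{Introduction}

Write $F_2$ for the free group generated by $a$ and $b$. We call $a,b,a^{-1},b^{-1}$ the \emph{letters}, and write $|g|$ for the number of letters in the reduced word for $g \in F_2$. By an \emph{$F_2$-system} we mean a probability space $(X,\mu)$ with an action $(T_g)_{g \in F_2}$ by measure-preserving maps. To define one, it is enough to give a measure-preserving map $T_s$ for each letter $s$, in such a way that $T_{s^{-1}} T_s$ is always the identity. The spherical averages of a function $f \in L^1(X)$ are
$$ \A_n f(x) := \frac{1}{4 \cdot 3^{n-1}} \sum_{|g|=n} f(T_g^{-1} x), \qquad n \geq 1. $$

Nevo and Stein \cite{nevo} proved that $\A_{2n} f$ converges almost everywhere when $f \in L^p(X)$ for some $p>1$, and Bufetov \cite{bufetov} extended this to $f \in L \log L$. The case of $L^1$, left open in \cite{nevo}, was settled by Tao \cite[Theorem 1.2]{tao}.

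\begin{theorem}[Tao's counterexample]\label{main}
There are an $F_2$-system $(X,\mu,(T_g)_{g \in F_2})$ and a non-negative $f \in L^1(X)$ with $\sup_n \A_{2n} f(x) = \infty$ for almost every $x$. In particular, the sequence $\A_{2n} f(x)$ diverges for almost every $x$.
\end{theorem}

Thus the weak type $(1,1)$ maximal inequality fails for $F_2$-systems, although it holds on $\ell^1(F_2)$ (see \cite[Theorem 1.5]{naor}). Bowen and Burton \cite{bowen} later showed that the $L^1$ pointwise ergodic theorem also fails for ball averages in $\mathrm{PSL}_2(\R)$.

The proof in \cite{tao} adapts a counterexample of Ornstein \cite{ornstein} for powers of a self-adjoint Markov operator. It lifts the averages to a Markov chain, and then repeatedly couples two copies of a system while maintaining a list of axioms. At each stage, Bufetov's convergence theorem supplies the mixing needed to lower the $L^1$ norm a little.

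In this paper we prove Theorem \ref{main} directly. The system and the function are given by formulae, namely \eqref{action} and \eqref{function} below, followed by a countable product. The verification uses only elementary probability, including the fact that a sum of independent Cauchy variables is again Cauchy. Since the bounds are explicit, we also obtain the following refinement, which is not stated in \cite{tao}.

\begin{theorem}[Failure below $L \log\log L$]\label{orlicz}
Let $\varphi \colon [0,\infty) \to [1,\infty)$ be non-decreasing, with $\varphi(t) = o(\log\log t)$ as $t \to \infty$. Then the system and the function in Theorem \ref{main} can be chosen so that $\int_X f \varphi(f)\, d\mu < \infty$.
\end{theorem}

We do not determine what happens between $L \log\log L$ and $L \log L$.

Here is an informal outline. The average $\A_n f$ is the expected value of $f$ after $n$ steps of a non-backtracking random walk. Our walker moves in a large ball of $F_2$, bouncing off the boundary, and carries a position $u$ on a long circle. The position changes only at bounces, each time by an independent Cauchy variable. At depth $d$ below the boundary, we give $f$ the value $3^d$ if the position is close to $d$, and the value $0$ otherwise. This function has bounded $L^1$ norm.

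Now let the walker start at position $n$ and take $n$ steps. Suppose that at time $k$ it bounces to a position near $n-k$. With probability $3^{-(n-k)}$ it spends the remaining steps heading straight for the centre, in which case it collects the value $3^{n-k}$. So each such bounce contributes $1$ to the expected value. The $i$th bounce typically occurs at a time comparable to $i$, when the position is spread over a length that is also comparable to $i$. It therefore lands in the right place with probability comparable to $1/i$, and the sum of these probabilities diverges.

Three ingredients come from earlier work. The idea of releasing different pieces of $f$ after different time delays is Ornstein's \cite{ornstein}. The use of a ball in $F_2$, closed up by a reflection of its boundary, to produce such delays is Tao's \cite{tao}; we use a finite version of his infinite ball. The product argument in Section \ref{reduction} is standard, and a variant appears in \cite{tao}. What is new is the combination of Cauchy rotations with a delay that is linear in the position, which replaces the whole iteration. Behind it lies the classical fact that a Cauchy random walk remains recurrent when a constant drift is added (a consequence of the criterion of Chung and Fuchs \cite{chung}). We prove the form of this fact that we need in Section \ref{moments}.

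\section{A preliminary reduction}\label{reduction}

Both theorems follow from a logarithmic lower bound for the maximal function.

\begin{theorem}[Logarithmic lower bound]\label{quant}
There is an absolute constant $c>0$ with the following property. For each integer $K \geq 1$ there are an $F_2$-system $(X,\mu,(T_g)_{g \in F_2})$ and a measurable function $f \colon X \to [0, 3^{8K}]$ such that $\int_X f\, d\mu \leq 5$ and
$$ \mu\Big( \Big\{ x \in X : \sup_n \A_{2n} f(x) \geq c \log K \Big\} \Big) \geq c. $$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{quant}]
For $m \geq 1$, choose an integer $K_m$ with $\log K_m \geq m^3$, and put $\eps_m := m/\log K_m \leq m^{-2}$. Let $X_m$ and $f_m$ be given by Theorem \ref{quant} with $K = K_m$. Let $F_2$ act diagonally on the product probability space $X := \prod_m X_m$, and set
$$ f(x) := \sup_m \eps_m f_m(x_m). $$
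Then $\int_X f\, d\mu \leq 5 \sum_m \eps_m < \infty$. The events
$$ \sup_n \A_{2n} f_m(x_m) \geq c \log K_m, \qquad m = 1,2,\dots, $$
are independent and have probability at least $c$, so almost every $x$ lies in infinitely many of them. On the $m$th event we have $\sup_n \A_{2n} f(x) \geq cm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}, assuming Theorem \ref{quant}]
Since $\varphi(3^{8K}) = o(\log K)$, we can require $\log K_m \geq m^3 \varphi(3^{8K_m})$ in the preceding proof. For almost every $x$ the series $\sum_m \eps_m f_m(x_m)$ converges, so the supremum defining $f(x)$ is attained. For these $x$,
$$ f(x) \varphi(f(x)) \leq \sum_m \eps_m f_m(x_m) \varphi(3^{8K_m}) \leq \sum_m m^{-2} f_m(x_m), $$
and the right-hand side is integrable.
\end{proof}

The rest of the paper proves Theorem \ref{quant}. Fix $K \geq 1$, and put $N := 8K$.

\section{The construction}\label{construction}

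Our space is a product of three probability spaces,
$$ X := Y \times \Omega \times (\R/N\Z), $$
with the product measure $\mu$. The circle $\R/N\Z$ carries normalised Lebesgue measure, and $\|u\|$ denotes the distance from $u$ to $0$ in this circle.

The first factor is the ball $Y := \{ y \in F_2 : |y| \leq N \}$, with the uniform measure on its $2 \cdot 3^N - 1$ elements. The \emph{depth} of $y \in Y$ is $d(y) := N - |y|$. For a letter $s$, we have $sy \notin Y$ exactly when $|y| = N$ and $y$ does not begin with $s^{-1}$. Hence
\begin{equation}\label{half}
|\{ y \in Y : sy \notin Y \}| = 3^N \geq |Y|/2.
\end{equation}
Let $y \mapsto \overline{y}$ be the automorphism of $F_2$ that replaces each letter by its inverse. It is an involution and preserves length. Define $\sigma_s \colon Y \to Y$ by
$$ \sigma_s y := \begin{cases} sy & \text{if } sy \in Y, \\ \overline{y} & \text{if } sy \notin Y. \end{cases} $$
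Since $s^{-1} (sy) = y$ and $s^{-1} \overline{y} = \overline{sy}$, we have
\begin{equation}\label{reverse}
sy \notin Y \iff s^{-1} (\sigma_s y) \notin Y,
\end{equation}
and in both cases $\sigma_{s^{-1}} \sigma_s y = y$. In particular, each $\sigma_s$ is a permutation of $Y$.

The second factor labels the edges of the Cayley tree, in which $g \in F_2$ is joined to $sg$ for each letter $s$. Let $\Omega$ be the space of real functions $\omega$ on the directed edges of this tree that satisfy $\omega(g',g) = -\omega(g,g')$. We give it the measure under which the values $\omega(g,ag)$ and $\omega(g,bg)$, for $g \in F_2$, are independent standard Cauchy variables, with density $\frac{1}{\pi(1+v^2)}$. This density is even, so the labels of distinct edges are independent standard Cauchy variables whichever way the edges are directed. The maps
$$ (\theta_h \omega)(g,g') := \omega(gh, g'h), \qquad h \in F_2, $$
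preserve the measure and satisfy $\theta_h \theta_{h'} = \theta_{hh'}$.

For each letter $s$, define
\begin{equation}\label{action}
T_s(y,\omega,u) := \big( \sigma_s y,\ \theta_s \omega,\ u + 1_{\{sy \notin Y\}}\, \omega(1,s) \big),
\end{equation}
and let
\begin{equation}\label{function}
f(y,\omega,u) := 3^{d(y)}\, 1_{\{\| u - d(y) \| \leq 2\}}.
\end{equation}

\begin{lemma}[Basic properties]\label{basic}
The maps $T_s$ define an $F_2$-system. Moreover, $0 \leq f \leq 3^{8K}$ and $\int_X f\, d\mu \leq 5$.
\end{lemma}

\begin{proof}
The map $T_s$ acts on $Y \times \Omega$ in a measure-preserving way and rotates each circle fibre, so it preserves $\mu$. By \eqref{reverse} and the identity $(\theta_s \omega)(1,s^{-1}) = \omega(s,1) = -\omega(1,s)$, the two rotations in $T_{s^{-1}} T_s$ cancel. So this composition is the identity.

The pointwise bounds on $f$ are clear. For each $0 \leq j \leq N$, at most $3^{-j} |Y|$ points of $Y$ have depth $j$, and the arc $\|u-j\| \leq 2$ has measure $4/N$. Thus $\int_X f\, d\mu \leq 4(N+1)/N \leq 5$.
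\end{proof}

We now express the averages through a random walk. Let $w = (s_1,s_2,\dots)$ be a random sequence of letters, where $s_1$ is uniform and, given $s_1,\dots,s_k$, the letter $s_{k+1}$ is uniform among the three letters other than $s_k^{-1}$. Put $g_0 := 1$ and $g_k := s_k \cdots s_1$. We write $\Prob_w$ and $\E_w$ for probability and expectation in $w$ alone. The element $g_n$ is uniform on the sphere of radius $n$, which is closed under inversion, so
$$ \A_n f(x) = \E_w f(T_{g_n} x). $$

Given $x = (y,\omega,u)$, write $T_{g_k} x = (y_k, \theta_{g_k} \omega, u_k)$. Call a time $k \geq 1$ a \emph{bounce} if $s_k y_{k-1} \notin Y$. Between bounces, $y_k$ follows a non-backtracking path in the finite tree $Y$, so there are infinitely many bounces $t_1 < t_2 < \cdots$. They depend only on $y$ and $w$. By \eqref{action}, we have $u_k = u + S_i$ for $t_i \leq k < t_{i+1}$, where
$$ S_i := \sum_{j=1}^i \omega(g_{t_j - 1}, g_{t_j}) \in \R. $$
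For $1 \leq i \leq K$, consider the event
$$ E_i := \{ t_i \leq 4i \text{ and } |S_i + t_i| \leq 1 \}, $$
which does not involve $u$, and put
$$ Z(y,\omega) := \sum_{i=1}^K \Prob_w(E_i). $$

\begin{proposition}[Pointwise lower bound]\label{pointwise}
Let $x = (y,\omega,u) \in X$, and let $n$ be an integer with $4K \leq n \leq 8K$ and $\|u-n\| \leq 1$. Then $\A_n f(x) \geq Z(y,\omega)$.
\end{proposition}

\begin{proof}
Let $1 \leq i \leq K$ and $1 \leq k \leq 4i$, so that $0 \leq n-k \leq N$. With $x$ fixed, the event $E_i \cap \{t_i = k\}$ is determined by $s_1,\dots,s_k$. On this event, \eqref{reverse} gives $s_k^{-1} y_k \notin Y$. So $y_k$ is a reduced word $z_1 \cdots z_N$ with $z_1 \neq s_k$, and
$$ s_{k+1} = z_1^{-1}, \quad s_{k+2} = z_2^{-1}, \quad \dots, \quad s_n = z_{n-k}^{-1} $$
is one of the $3^{n-k}$ equally likely continuations of the walk to time $n$. (If $k=n$, it is the empty continuation.) Let $G_{i,k}$ be the event that $E_i \cap \{t_i=k\}$ holds and the walk continues in this way. Then
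$$ \Prob_w(G_{i,k}) = 3^{-(n-k)}\, \Prob_w(E_i \cap \{t_i=k\}). $$

On $G_{i,k}$, each of the steps $k+1,\dots,n$ cancels one letter of $y_k$. Hence none of them is a bounce, $d(y_n) = n-k$, and $u_n = u + S_i$. It follows that
$$ \| u_n - d(y_n) \| \leq \|u-n\| + |S_i + k| \leq 2, $$
and so $f(T_{g_n} x) = 3^{n-k}$. The events $G_{i,k}$ are disjoint, because on $G_{i,k}$ there are exactly $i$ bounces up to time $n$ and the last of them is $k$. Therefore
$$ \A_n f(x) \geq \sum_{i=1}^K \sum_{k=1}^{4i} 3^{n-k}\, \Prob_w(G_{i,k}) = \sum_{i=1}^K \Prob_w(E_i), $$
as claimed.
\end{proof}

\section{The second moment estimate}\label{moments}

It remains to show that $Z$ is often large. In this section $y$, $\omega$ and $w$ are all random and independent, and $\Prob$ and $\E$ refer to their joint law. Put $H := \sum_{i=1}^K 1/i$, so that $H \geq \max(1,\log K)$.

\begin{proposition}[Moments]\label{moment}
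We have $\E Z \geq H/125$ and $\E Z^2 \leq 3H^2$.
\end{proposition}

\begin{proof}
First fix $w$. The $\sigma_s$ are permutations, so each $y_{k-1}$ is uniform on $Y$. By \eqref{half}, each time $k$ is then a bounce with probability at least $1/2$. The expected number of non-bounces among the times $1,\dots,4i$ is therefore at most $2i$. If $t_i > 4i$, this number exceeds $3i$. Applying Markov's inequality and averaging over $w$, we get
\begin{equation}\label{clock}
\Prob(t_i \leq 4i) \geq 1/3.
\end{equation}

Next fix both $y$ and $w$, which fixes the times $t_i$. The path $g_0,g_1,\dots$ in the Cayley tree does not backtrack, so it never uses an edge twice. Hence the $S_i$ are the partial sums of independent standard Cauchy variables. A sum of $i$ such variables has characteristic function $\xi \mapsto (e^{-|\xi|})^i$, and so has density
$$ p_i(v) = \frac{i}{\pi(i^2+v^2)}. $$

If $t_i \leq 4i$, then the interval $[-t_i-1,-t_i+1]$ lies in $[-5i,5i]$, where $p_i \geq \frac{1}{26\pi i}$. Averaging over $y$ and $w$ and using \eqref{clock}, we obtain
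$$ \Prob(E_i) \geq \frac13 \cdot \frac{2}{26 \pi i} \geq \frac{1}{125\, i}. $$
Summing over $i$ gives the first claim.

Since $p_i \leq \frac{1}{\pi i}$, a sum of $i$ independent standard Cauchy variables falls in any given interval of length $2$ with probability at most $1/i$. Apply this to $S_i$ given $y$ and $w$, and for $j>i$ to $S_j - S_i$ given $y$, $w$ and $S_i$. This yields
$$ \Prob(E_i) \leq \frac1i, \qquad \Prob(E_i \cap E_j) \leq \frac{1}{i(j-i)}. $$
As $Z = \E_w \sum_{i=1}^K 1_{E_i}$, Jensen's inequality now gives
$$ \E Z^2 \leq \E \Big( \sum_{i=1}^K 1_{E_i} \Big)^2 \leq H + 2 \sum_{1 \leq i<j \leq K} \frac{1}{i(j-i)} \leq H + 2H^2, $$
which is at most $3H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $B$ be the set of $(y,\omega)$ for which $Z(y,\omega) \geq H/250$. By Proposition \ref{moment} and the Cauchy--Schwarz inequality (the Paley--Zygmund argument),
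$$ \frac{H}{250} \leq \E (Z 1_B) \leq \big( 3H^2\, \Prob(B) \big)^{1/2}, $$
so $\Prob(B) \geq 1/(3 \cdot 250^2)$. The arc $[4K,8K]$ is half of the circle, and each of its points is within distance $1$ of an even integer in $[4K,8K]$. Proposition \ref{pointwise} therefore shows that
$$ \sup_n \A_{2n} f \geq \frac{H}{250} \geq \frac{\log K}{250} $$
on the set $B \times [4K,8K]$, which has measure at least $1/(6 \cdot 250^2)$. Together with Lemma \ref{basic}, this proves the theorem with $c = 10^{-6}$.
\end{proof}

This establishes Theorems \ref{main} and \ref{orlicz}.

\begin{remark}
Our function is non-negative, and each sphere makes up at least two thirds of the corresponding ball. So both theorems hold for ball averages too. They also hold for the free group on any finite number $r \geq 2$ of generators. With $q := 2r-1$, the walk then has $q$ choices at each step after the first, and one replaces the powers of $3$ above by powers of $q$. The bound \eqref{half} persists because $|Y| \leq \frac{q+1}{q-1}\, q^N \leq 2q^N$, and the rest of the proof is unchanged.
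\end{remark}

\end{document}
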